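\documentclass[11pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\hyp}{\mathchar`-}
\newcommand{\ACAo}{\mathsf{ACA}_0}
\newcommand{\ATRo}{\mathsf{ATR}_0}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\TDC}{\mathsf{TDC}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\TRFN}{\mathsf{TRFN}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Th}{Th}

\title{Dependent choice and chains of models}
\author{Claude}
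\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Suzuki's axiomatizations, by iterated $\beta_n$-model reflection, of the $\Pi^1_{m+2}$-, $\Sigma^1_{m+2}$- and $\B(\Pi^1_{m+2})$-parts of $\Sigma^1_{n+1}\hyp\DC_0$ and $\Sigma^1_{n+1}\hyp\TDC_0$, where $m \leq n$.
The reflection operators involved behave like the diamond of a normal modal logic.
By compactness, a model of iterated reflection has a Kripke successor of the same kind, and the union of any infinite chain of successors satisfies the choice principle.
Finite chains give the lower bound in the accompanying speed-up theorem.
\end{abstract}

\maketitle

\section{Introduction}

A uniform reflection principle is often partially conservative over the finite iterates of a weaker one.
In first-order arithmetic, this is Beklemishev's reduction property \cite{Bek03}.
In second-order arithmetic, results of this kind describe the consequences of dependent choice ($\DC$), because $\DC$ is equivalent to reflection to coded models.

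In \cite{Cantini}, Cantini reduced $\Sigma^1_{n+1}\hyp\DC_0$ to iterated comprehension.
In \cite{RuedeThesis}, R\"uede obtained a similar result for transfinite dependent choice ($\TDC$) for $\Sigma^1_1$-formulas.
Strong $\DC$ was treated by Aguilera, Suzuki and Yokoyama \cite{ASY}.
In \cite{Suzuki}, Suzuki proved that, for every $n$,
\begin{align*}
\Th_{\Pi^1_{n+2}}(\Sigma^1_{n+1}\hyp\DC_0) &\equiv \ACAo + \{\beta_n\RFN^r(\ACAo) : r>0\},\\
\Th_{\Pi^1_{n+2}}(\Sigma^1_{n+1}\hyp\TDC_0) &\equiv \ACAo + \{\beta_n\TRFN^r(\ACAo) : r>0\}.
\end{align*}
These are two of the sixteen characterizations listed in \cite[Section 5]{Suzuki}, each of which comes with a super-exponential speed-up.

There are two proofs in \cite{Suzuki}.
The first follows Beklemishev and Pakhomov \cite{BP}: it transforms a cut-free derivation into a derivation by a reflection rule, and then computes the closure under that rule.
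The second works in a recursively saturated model. It builds an increasing and a decreasing sequence of submodels, and treats the instances of choice one at a time.
A third method is due to Pakhomov and Walsh \cite[Lemma 2.11]{PW}, who pass from axioms to rules by a term-model construction based on Avigad's Herbrand saturation \cite{Avigad}. It can take the place of cut elimination; see \cite{Ichikawa,PL} for recent uses.

In this paper, we prove all sixteen characterizations by a simpler argument.
For a reflection operator $R$, call an extension $N'$ of $N$ a \emph{successor} if $N' \models \varphi$ implies $N \models R\varphi$.
Successors exist by one application of compactness.
If a $\Pi^1_{n+2}$-statement $\tau$ holds in the union of a chain of successors, then it holds at every stage. So $R\tau$ holds at every stage, and hence in the union.
Every chain works. We therefore need no cut elimination, reflection rule, saturation, or enumeration of formulas and witnesses.

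In Section 2, we give this argument and apply it to $\DC$.
In Section 3, we show that it applies to $\TDC$ as well. We also show that Suzuki's two transfinite reflection operators agree on each $\Pi^1_{n+2}$-formula, so that the second needs no separate conservation proof.
In Section 4, we deduce the full list (Theorem~\ref{thm:list}) and the speed-up.
No result of \cite{Suzuki}, and no conservation theorem, is assumed.

\subsection*{Sources}
The successor relation and its existence lemma are adapted from the canonical Kripke model \cite[Section 4.2]{BRV}, and the passage to the union is Tarski's chain argument \cite[Section 3.1]{CK}.
The modal behavior of ordinary $\beta_n$-model reflection is known; see \cite[Section 3.1]{Ichikawa}.
Lemma~\ref{lem:finite} is proved by the counting argument used for Goryachev's theorem in provability logic; see \cite{Bek95}.
Besides the statements and definitions, the following steps are adapted from \cite{Suzuki}: the outline of Theorem~\ref{thm:tdc}, the use of $\omega^W$ in Theorem~\ref{thm:on}, the descent from level $n$ to level $m$, and the use of Solovay's method for the short proofs.

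\section{Chains of successors and ordinary dependent choice}

Fix $n \in \omega$.
We use the notation of \cite{Simpson}, and identify $\ACAo$ and $\ATRo$ with $\Pi^1_2$-sentences axiomatizing them.
Formulas may have free number and set variables, and their complexity is measured up to equivalence in $\ACAo$.
$\B(\Gamma)$ is the Boolean closure of $\Gamma$, and $\Th_\Gamma(T)$ is the set of $\Gamma$-sentences provable in $T$.
Between theories, $\equiv$ denotes deductive equivalence.

A \emph{$\beta_n$-model} is a countable coded $\omega$-model of $\ACAo$ which is correct about $\Pi^1_n$-formulas with parameters in it.
This is expressed by a $\Pi^1_n$-formula $\beta_n(\M)$.
A $\Sigma^1_{n+1}$-formula which holds in a $\beta_n$-model is true.
For each formula $\varphi$, the statement $\M \models \varphi$ is arithmetical; we take it to include that $\M$ contains the set parameters of $\varphi$.
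By relativizing proofs, each theorem of $\ACAo$ provably holds in all $\beta_n$-models containing its parameters.
Script letters denote coded models, while $M$ and $N$ denote arbitrary two-sorted structures.

\begin{definition}
For a formula $\varphi$, put
\[
\beta_n\RFN(\varphi) :\equiv \forall U \exists \M\,(U \in \M \land \beta_n(\M) \land \M \models \varphi).
\]
For this or any other operator $R$ on formulas, put $R^1\sigma :\equiv R\sigma$ and $R^{r+1}\sigma :\equiv R(\sigma \land R^r\sigma)$.
Let $T_R$ be $\ACAo$ together with the universal closures of $\tau \to R\tau$ for all $\tau \in \Pi^1_{n+2}$.
\end{definition}

We use the following textbook fact \cite[Theorems VII.7.6 and VIII.5.12]{Simpson}:
\begin{equation}\label{eq:simpson}
\Sigma^1_{n+1}\hyp\DC_0 \equiv T_{\beta_n\RFN}.
\end{equation}

\begin{definition}
Let $R$ assign to each formula $\varphi$ a $\Pi^1_{n+2}$-formula $R\varphi$ with the same free variables, compatibly with substitution of variables.
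We call $R$ \emph{normal} if the following hold.
\begin{enumerate}[label=(N\arabic*)]
\item If $\ACAo \vdash \varphi \to \psi_1 \lor \dots \lor \psi_k$, then $\ACAo \vdash R\varphi \to R\psi_1 \lor \dots \lor R\psi_k$. Here $k \geq 0$, and the empty disjunction is $\bot$.
\item $\ACAo \vdash R\tau \to \tau$ for all $\tau \in \Pi^1_{n+2}$.
\end{enumerate}
\end{definition}

Let $R$ be normal and $\sigma \in \Pi^1_{n+2}$.
Then $R^r\sigma$ implies $\sigma$, so $R^{r+1}\sigma$ is equivalent to $R(R^r\sigma)$.
Thus we may regard $R^r\sigma$ as the plain iterate, with $R^0\sigma :\equiv \sigma$.
By (N2), $R^{r+1}\sigma$ implies $R^r\sigma$.

\begin{lemma}\label{lem:rfn}
$\beta_n\RFN$ is normal.
\end{lemma}
\begin{proof}
The complexity is clear.
For (N1), suppose that $U_j$ lies in no $\beta_n$-model of $\psi_j$, for each $j$.
Then the join of $U_1,\dots,U_k$ and all the set parameters lies in no $\beta_n$-model of $\varphi$.
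For (N2), write $\tau$ as $\forall X\,\theta(X)$ with $\theta \in \Sigma^1_{n+1}$.
Each $X$ lies in a $\beta_n$-model of $\theta(X)$, so $\theta(X)$ is true.
\end{proof}

In the next three statements, $R$ is any normal operator.

\begin{definition}
Let $N \subseteq N'$ be models of $\ACAo$, where $N'$ may have new numbers as well as new sets.
We call $N'$ a \emph{successor} of $N$ if, for every sentence $\varphi$ with parameters from $N$,
\[
N' \models \varphi \quad\Longrightarrow\quad N \models R\varphi.
\]
\end{definition}

By (N2), a $\Pi^1_{n+2}$-sentence with parameters from $N$ which holds in a successor also holds in $N$.

\begin{lemma}\label{lem:succ}
Let $N \models \ACAo$ and let $S$ be a set of sentences.
Suppose that each finite subset of $S$ follows in $\ACAo$ from some sentence $\rho$ with $N \models R\rho$.
Then $N$ has a successor satisfying $S$.
\end{lemma}
\begin{proof}
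In the language with constants for the elements of $N$, consider the theory
\[
\ACAo + S + \{\lnot\varphi : N \models \lnot R\varphi\}.
\]
By (N2), it includes the diagram of $N$. So any model of it is, up to isomorphism, a successor as required.
If it were inconsistent, we would have $\ACAo \vdash \rho \to \varphi_1 \lor \dots \lor \varphi_k$, where $N \models R\rho$ and $N \models \lnot R\varphi_j$ for all $j$.
Reading the constants as variables, this contradicts (N1).
\end{proof}

\begin{theorem}\label{thm:main}
For $\Pi^1_{n+2}$-sentences $\sigma$ and $\pi$,
\[
T_R \vdash \sigma \to \pi \quad\Longleftrightarrow\quad \ACAo \vdash R^r\sigma \to \pi \text{ for some } r>0.
\]
\end{theorem}
\begin{proof}
Since $T_R \vdash \sigma \to R^r\sigma$ for every $r$, the right side implies the left.

Suppose that the right side fails, and put $S = \{R^r\sigma : r \geq 0\}$.
Then there is a model $N_0$ of $\ACAo + S + \lnot\pi$.
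By Lemma~\ref{lem:succ}, every model of $\ACAo + S$ has a successor satisfying $S$.
So there is a chain of successors $N_0 \subseteq N_1 \subseteq \cdots$, all satisfying $S$. Let $M$ be its union.

Since $\Pi^1_{n+2}$-formulas pass down the chain, $\Sigma^1_{n+1}$- and $\Pi^1_{n+1}$-formulas are absolute between its members.
By induction on prenex formulas, they are also absolute between each $N_j$ and $M$, because any witness or counterexample in $M$ lies in a member of the chain.
Hence, for $\tau \equiv \forall X\,\theta(X)$ with $\theta \in \Sigma^1_{n+1}$ prenex and parameters from $N_i$,
\begin{equation}\label{eq:union}
M \models \tau \quad\Longleftrightarrow\quad N_j \models \tau \text{ for all } j \geq i.
\end{equation}
In particular $M \models \ACAo$, so \eqref{eq:union} holds for all $\tau \in \Pi^1_{n+2}$.
Therefore $M \models \sigma \land \lnot\pi$.
Applying \eqref{eq:union} to $\tau$ and to $R\tau$, we also obtain
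\[
M \models \tau
\;\Longrightarrow\; \forall j \geq i\ (N_{j+1} \models \tau)
\;\Longrightarrow\; \forall j \geq i\ (N_j \models R\tau)
\;\Longrightarrow\; M \models R\tau .
\]
Thus $M \models T_R$, and the left side fails.
\end{proof}

\begin{corollary}[Cantini, Suzuki]
$\Th_{\Pi^1_{n+2}}(\Sigma^1_{n+1}\hyp\DC_0) \equiv \ACAo + \{\beta_n\RFN^r(\ACAo) : r>0\}$.
\end{corollary}
\begin{proof}
Use \eqref{eq:simpson} and Lemma~\ref{lem:rfn}, and take $\sigma \equiv \ACAo$ in Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The sentences $R^r\top$ are derivable by the rule $\tau / R\tau$ for $\tau \in \Pi^1_{n+2}$. So $T_R$ is $\Pi^1_{n+2}$-conservative over $\ACAo$ with this rule.
Also, the operator $\varphi \mapsto \beta_n\RFN(\chi \land \varphi)$ is normal for every sentence $\chi$.
Hence Theorem~\ref{thm:main} also covers reflection to models of a finitely axiomatized theory, as considered in \cite{RuedeThesis,Suzuki}.
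\end{remark}

\section{Transfinite dependent choice}

In this section, we treat the two transfinite reflection operators of \cite{Suzuki}.
All transfinite inductions below are arithmetical in the sets at hand, and so are available in $\ACAo$.

\subsection{Reflection to towers}

For a sequence $G = \langle G_a \rangle_{a \in W}$ along a well-order $W$, put $G_{<a} = \langle G_b \rangle_{b<a}$. The least element of $W$ is denoted by $0$.

\begin{definition}
A \emph{$\theta$-sequence} along $W$ from $U$ is a sequence $\langle G_a \rangle_{a \in W}$ with $G_0 = U$ and $\theta(G_{<a},G_a)$ for all $a>0$.
The theory $\Sigma^1_{n+1}\hyp\TDC_0$ is $\ACAo$ together with the following axiom for each $\theta \in \Sigma^1_{n+1}$, parameters allowed:
if $\forall X \exists Y\,\theta(X,Y)$, then there is a $\theta$-sequence along every well-order from every set.
\end{definition}

This theory includes $\Sigma^1_{n+1}\hyp\DC_0$.
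To see this, take $W = \N$ and store each chosen set $Y$ as $\N \oplus Y$, so that the stage can be read off from the earlier choices.

\begin{definition}
A \emph{$W$-tower for $\varphi$ over $U$} is a sequence $\langle \M_a \rangle_{a \in W}$ of $\beta_n$-models of $\varphi$ with $U, \M_{<a} \in \M_a$ for all $a$.
The formula $\beta_n\TRFN(\varphi)$ says that such a tower exists for every well-order $W$ and every set $U$.
\end{definition}

Being a tower is a $\Pi^1_n$-property, so $\beta_n\TRFN(\varphi)$ is $\Pi^1_{n+2}$.
Taking a one-point order, we see that it implies $\beta_n\RFN(\varphi)$.

\begin{lemma}\label{lem:trfn}
$\beta_n\TRFN$ is normal.
\end{lemma}
\begin{proof}
Write $R$ for $\beta_n\TRFN$.
Condition (N2) and the case $k=0$ of (N1) follow from Lemma~\ref{lem:rfn}. For $k=1$, join the parameters to $U$.
It remains to prove $R(\varphi \lor \psi) \to R\varphi \lor R\psi$ in $\ACAo$.

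Assume $R(\varphi \lor \psi)$, and let $W'$ be a well-order with no $W'$-tower for $\varphi$ over some set $U'$.
Let a well-order $W$ and a set $U$ be given, and order $W \times W'$ lexicographically.
Take a $(W \times W')$-tower $\langle \M_{(a,b)} \rangle$ for $\varphi \lor \psi$ over $U \oplus U' \oplus W \oplus W'$.
For each $a$, the block $\langle \M_{(a,b)} \rangle_{b \in W'}$ is a $W'$-tower over $U'$. So one of its members fails $\varphi$, and hence satisfies $\psi$.
Let $\K_a = \M_{(a,b)}$ for the numerically least $b$ with $\M_{(a,b)} \models \psi$.
Then $\K_{<a}$ is arithmetical in $\M_{<(a,b)}$, $W$, $W'$ and the parameters, so $\K_{<a} \in \K_a$.
Thus $\langle \K_a \rangle_{a \in W}$ is a $W$-tower for $\psi$ over $U$.
\end{proof}

\begin{theorem}\label{thm:tdc}
$\Sigma^1_{n+1}\hyp\TDC_0 \equiv T_{\beta_n\TRFN}$. Moreover, $\ACAo \vdash \beta_n\TRFN(\top) \to \ATRo$.
\end{theorem}
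\begin{proof}
Work in $\Sigma^1_{n+1}\hyp\TDC_0$. Let $\tau \in \Pi^1_{n+2}$ be true and let $U$ be a set.
By \eqref{eq:simpson},
\[
\forall X \exists \M\,(X, U \in \M \land \beta_n(\M) \land \M \models \tau).
\]
A choice sequence for this formula, starting from any such $\M$, is a tower for $\tau$ over $U$.

Conversely, work in $\ACAo$ and assume $\beta_n\TRFN(\forall X \exists Y\,\theta)$, where $\theta \in \Sigma^1_{n+1}$.
We construct a $\theta$-sequence along a given $W$ from a given $U$.
Take a $W$-tower $\langle \M_a \rangle$ for $\forall X \exists Y\,\theta$ over $U \oplus W$.
Call $\langle G_b \rangle_{b \leq a}$ an \emph{$a$-run} if $G_0 = U$ and, for $0 < b \leq a$, we have $G_{<b} \in \M_b$ and $G_b$ is the first $Y$ in the enumeration of $\M_b$ with $\M_b \models \theta(G_{<b},Y)$.
Two runs agree on their common domain, since they have no least point of disagreement.

We show by induction that each $\M_a$ contains an $a$-run. This is clear for $a = 0$.
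For $a>0$, let $G$ be the union, over $b<a$, of the $b$-runs lying in $\M_b$.
It is arithmetical in $\M_{<a}$, $U$, $W$ and the parameters, so $G \in \M_a$.
Since $\M_a \models \exists Y\,\theta(G,Y)$, it extends to an $a$-run in $\M_a$.
The union of all these runs is a $\theta$-sequence, because $\theta$ is upward absolute.

For the last assertion, let $\eta$ be arithmetical and let $\theta(X,Y)$ be $Y = \{x : \eta(x,X)\}$.
By (N1), $\beta_n\TRFN(\top)$ implies $\beta_n\TRFN(\forall X \exists Y\,\theta)$.
A $\theta$-sequence from $\{x : \eta(x,\varnothing)\}$ is the hierarchy required by $\ATRo$.
\end{proof}

Thus Theorem~\ref{thm:main} applies to $\Sigma^1_{n+1}\hyp\TDC_0$. In particular, we have the following.

\begin{corollary}[Suzuki]
$\Th_{\Pi^1_{n+2}}(\Sigma^1_{n+1}\hyp\TDC_0) \equiv \ACAo + \{\beta_n\TRFN^r(\ACAo) : r>0\}$.
\end{corollary}

\subsection{Reflection iterated along a well-order}

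\begin{definition}[$\ATRo$]
Let $W$ be a well-order and $\M$ a $\beta_n$-model containing the parameters of $\varphi$.
By recursion on $a \in W$, define a set $H_a$ of (indices of) elements of $\M$.
We put $\K \in H_a$ if $\K$ contains the parameters of $\varphi$, $\M \models \beta_n(\K)$, and
\[
\forall b<a\ \forall Y \in \K\ \exists \LL \in H_b\ (Y \in \LL \in \K \land \LL \models \varphi).
\]
Call $\M$ \emph{$W$-reflecting} for $\varphi$ if, for each $a \in W$, every set in $\M$ belongs to a member of $H_a$.
The formula $\beta_n\RFN^{\ON}(\varphi)$ says that, for every well-order $W$, every set belongs to a $\beta_n$-model which is $W$-reflecting for $\varphi$.
\end{definition}

Note that $\M \models \beta_n(\K)$ is equivalent to $\beta_n(\K)$ here.

\begin{theorem}\label{thm:on}
For $\sigma \in \Pi^1_{n+2}$, \ $\ACAo \vdash \beta_n\TRFN(\sigma) \leftrightarrow \ATRo \land \beta_n\RFN^{\ON}(\sigma)$.
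\end{theorem}
\begin{proof}
$(\to)$ We have $\ATRo$ by Theorem~\ref{thm:tdc}.
Let $W$ and $U$ be given.
Provably in $\ACAo$, the order $\omega^W$ of Cantor normal forms over a well-order $W$ is a well-order \cite{Girard}.
Take an $\omega^W$-tower $\langle \K_x \rangle$ for $\sigma$ over $U \oplus W$.
Let $\M$ be the union of all the models $\K_x$, and put $\LL_x = \bigcup_{y<x} \K_y$ for $x>0$.
The natural code of $\LL_x$ is arithmetical in $\K_{<x}$ and $W$, so $\LL_x \in \K_x$.
The $\K_x$ form a chain and agree on $\Pi^1_n$-formulas. By the induction used for \eqref{eq:union}, the unions agree with them on these formulas too.
Since $\ACAo \land \sigma$ has the form $\forall X \exists Y\,\Pi^1_n$, it follows that $\M$ and all $\LL_x$ are $\beta_n$-models of $\sigma$.

We show by induction on $a$ that $\LL_{x+\omega^a} \in H_a$ for all $x$.
Let $b<a$ and $Y \in \K_y$ with $y < x+\omega^a$.
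Then $z = y+\omega^b$ is below $x+\omega^a$, so $Y \in \LL_z \in \LL_{x+\omega^a}$. By the induction hypothesis, $\LL_z \in H_b$, as required.
Since $\K_y \subseteq \LL_{y+\omega^a}$ for all $y$ and $a$, the model $\M$ is $W$-reflecting for $\sigma$.

$(\leftarrow)$ Let $W$ and $U$ be given, and let $\M \ni U \oplus W$ be $W$-reflecting for $\sigma$.
A \emph{partial tower} is a tower for $\sigma$ over $U$ indexed by an initial segment of $W$.
Any $\beta_n$-model containing $U \oplus W$ and the parameters is correct about this notion.
Hence the following claim is arithmetical in $\M$ and $\langle H_a \rangle$, and we prove it by induction on $a$.
\begin{quote}
If $U \oplus W \in \K \in H_a$ and $b<a$, then every partial tower $A \in \K$ extends to a partial tower in $\K$ which is defined at $b$.
\end{quote}
Choose $\LL \in H_b$ with $A \oplus U \oplus W \in \LL \in \K$.
Start from $A$ and go through the $d <_W b$ in numerical order. At each $d$, pass to the first partial tower in the enumeration of $\LL$ which extends the current one and is defined at $d$.
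One exists by the induction hypothesis for $b$.
This recursion is arithmetical in $\LL$, so its union $A'$ belongs to $\K$. It is a partial tower defined at all $d <_W b$.
If $A'$ is not yet defined at $b$, append a $\beta_n$-model of $\sigma$ containing $A' \oplus U$. There is one in $\K$, since $\K \in H_a$.
This proves the claim.

To obtain a tower along a well-order $W_0$, let $W$ be $W_0$ followed by two new points $b<a$.
Apply the claim to the empty tower, and restrict the result to $W_0$.
\end{proof}

\begin{corollary}\label{cor:on}
Let $\sigma \in \Pi^1_{n+2}$, $\hat\sigma :\equiv \ATRo \land \sigma$ and $r>0$. Then
\[
\ACAo \vdash \beta_n\TRFN^r(\hat\sigma) \leftrightarrow \ATRo \land (\beta_n\RFN^{\ON})^r(\hat\sigma).
\]
\end{corollary}
\begin{proof}
We use induction on $r$. The case $r=1$ is Theorem~\ref{thm:on}.
By the induction hypothesis, $\hat\sigma \land (\beta_n\RFN^{\ON})^r(\hat\sigma)$ is equivalent in $\ACAo$ to the $\Pi^1_{n+2}$-formula $\hat\sigma \land \beta_n\TRFN^r(\hat\sigma)$.
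Apply Theorem~\ref{thm:on} and (N1) to it.
\end{proof}

\section{The full list and speed-up}

Let $T$, $B$, $Q$ and $R$ be given by any one of the following rows.
\[
\begin{array}{c|cccc}
 & T & B & Q & R \\ \hline
\text{(a)} & \Sigma^1_{n+1}\hyp\DC_0 & \ACAo & \beta_n\RFN & \beta_n\RFN \\
\text{(b)} & \Sigma^1_{n+1}\hyp\TDC_0 & \ACAo & \beta_n\TRFN & \beta_n\TRFN \\
\text{(c)} & \Sigma^1_{n+1}\hyp\TDC_0 & \ATRo & \beta_n\RFN^{\ON} & \beta_n\TRFN
\end{array}
\]
In each row, $R$ is normal and $T \equiv T_R$. Put
\[
\rho_r(\sigma) :\equiv B \land Q^r(B \land \sigma), \qquad
\E_m(\varphi) :\equiv \exists \M\,(\beta_m(\M) \land \M \models \varphi).
\]
In rows (a) and (b), the conjuncts $B$ are redundant.

\begin{theorem}[Suzuki]\label{thm:list}
In each of the following cases, $B + \Th_\Gamma(T)$ is axiomatized over $B$ by the displayed sentences. Here $r$ ranges over the positive integers and $\sigma$ over the sentences in the indicated class.
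\[
\begin{array}{llll}
(1) & \Gamma = \Pi^1_{n+2}: & \rho_r(\top); & \\[2pt]
(2) & \Gamma = \Pi^1_{m+2},\ m<n: & \beta_m\RFN(\rho_r(\top)); & \\[2pt]
(3) & \Gamma = \B(\Pi^1_{n+2}): & \sigma \to Q\sigma, & \sigma \in \Pi^1_{n+2}; \\[2pt]
(4) & \Gamma = \B(\Pi^1_{m+2}),\ m<n: & \sigma \to \beta_m\RFN(\rho_r(\sigma)), & \sigma \in \Pi^1_{m+2}; \\[2pt]
(5) & \Gamma = \Sigma^1_{m+2},\ m \leq n: & \sigma \to \E_m(\rho_r(\sigma)), & \sigma \in \Pi^1_{m+2}; \\[2pt]
(6) & \Gamma = \Sigma^1_{m+1},\ m \leq n: & \E_m(\rho_r(\top)). &
\end{array}
\]
\end{theorem}

\begin{remark}
Row (a) gives items (1)--(6) of \cite[Section 5]{Suzuki}. Cases (1)--(5) of rows (b) and (c) give items (7)--(11) and (12)--(16).
If $\Gamma \supseteq \Pi^1_2$, then $\Th_\Gamma(T)$ already contains $B$.
For $\Sigma^1_1$ and $\Sigma^1_2$, those items have to be read over $B$, since true prenex $\Sigma^1_2$-sentences do not prove $\ACAo$.
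\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $\sigma$ be a $\Pi^1_{n+2}$-sentence.
Then $B \vdash Q\sigma \leftrightarrow R\sigma$, and $\ACAo$ proves $R\sigma \to B \land \sigma$ and $\rho_r(\sigma) \leftrightarrow R^r(B \land \sigma)$.
In row (c), this uses Theorem~\ref{thm:on} and Corollary~\ref{cor:on}.
Hence $\ACAo$ proves
\begin{equation}\label{eq:sandwich}
R^{r+1}\sigma \to \rho_r(\sigma) \qquad\text{and}\qquad \rho_r(\sigma) \to R^r\sigma .
\end{equation}
So, for $m \leq n$, each of the following sentences implies the next in $\ACAo$:
\begin{equation}\label{eq:sound}
R^{r+2}\sigma, \qquad R(\rho_r(\sigma)), \qquad \beta_m\RFN(\rho_r(\sigma)), \qquad \E_m(\rho_r(\sigma)).
\end{equation}
Since $T \vdash \sigma \to R^{r+2}\sigma$, all the displayed axioms are provable in $T$. Over $B$, each is equivalent to a $\Gamma$-sentence.

For the converse, put $m=n$ in cases (1) and (3).
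A $\B(\Pi^1_{m+2})$-sentence is equivalent to a conjunction of implications $\sigma \to \pi$ between $\Pi^1_{m+2}$-sentences.
So it suffices to derive each such implication provable in $T$.
We may take $\sigma \equiv \top$ in cases (1), (2) and (6), $\pi \equiv \bot$ in case (5), and $\pi \in \Sigma^1_{m+1}$ in case (6).
By Theorem~\ref{thm:main} and \eqref{eq:sandwich}, there is an $r>0$ such that $\ACAo$ proves $R^r\sigma \to \pi$ and $\rho_r(\sigma) \to \pi$.

Now assume $B$, the displayed axioms and $\sigma$.
In case (1), $\pi$ follows at once.
In case (3), $r$ instances of the schema give $R^r\sigma$, and hence $\pi$.
In cases (2) and (4), we obtain $\beta_m\RFN(\pi)$ and then $\pi$, by Lemma~\ref{lem:rfn} for $m$.
In cases (5) and (6), we obtain a $\beta_m$-model of the $\Sigma^1_{m+1}$-sentence $\pi$, so $\pi$ is true.
\end{proof}

We turn to the speed-up. The lower bound comes from a finite chain of successors.

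\begin{lemma}\label{lem:finite}
Let $\sigma_1,\dots,\sigma_s,\pi$ be $\Pi^1_{n+2}$-sentences.
If $\pi$ follows in $\ACAo$ from the $s$ implications $\sigma_i \to R\sigma_i$, then it follows from $R^s\top$.
\end{lemma}
\begin{proof}
Suppose that $N_0 \models \ACAo + R^s\top + \lnot\pi$.
Lemma~\ref{lem:succ} gives a chain of successors $N_0 \subseteq \dots \subseteq N_s$ with $N_j \models R^{s-j}\top$. All its members satisfy $\lnot\pi$.
If $R\sigma_i$ fails in $N_j$, then $\sigma_i$ fails in all later members.
So each of the $s$ implications fails in at most one of the $s+1$ models.
Some $N_j$ therefore satisfies all of them together with $\lnot\pi$.
\end{proof}

Put $2_0 = 1$ and $2_{k+1} = 2^{2_k}$.
The size of a proof is its number of symbols.
An axiom with index $r$ is either written out in full or, as in \cite{Suzuki}, written with the unary numeral for $r$. We only use that it has at least $r+2$ symbols.

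For the upper bound, we use Solovay's shortening of cuts in the following form \cite[Theorem 3.4.1]{Pudlak}.
If an extension of $\ACAo$ proves $\varphi(0) \land \forall x\,(\varphi(x) \to \varphi(x+1))$, then it has proofs of $\varphi(2_k)$ of size polynomial in $k$.
Here $2_k$ is named by a formula defining the function $k \mapsto 2_k$.

\begin{theorem}[Suzuki]
There are $\Sigma^1_1$-sentences $\psi_k$ which have $T$-proofs of size polynomial in $k$, but no proofs of size at most $2_k$ from $B$ and the axioms displayed in Theorem~\ref{thm:list}.
\end{theorem}
\begin{proof}
Let $\mathrm{Tr}(e,x)$ be a universal $\Pi^1_{n+2}$-formula.
Applying the diagonal lemma to the $\Pi^1_{n+2}$-formula $x=0 \lor R(\mathrm{Tr}(e,x-1))$ and using (N1), we obtain $\varphi(x) \in \Pi^1_{n+2}$ with
\[
\ACAo \vdash \varphi(0) \land \forall x\,(\varphi(x+1) \leftrightarrow R\varphi(x)).
\]
Then $\varphi(\overline{r})$ is equivalent to $R^r\top$ for each $r$.
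Put $\psi_k :\equiv \E_0(\varphi(2_k))$.
The theory $T$ proves that, for all $x$, $\varphi(x)$ implies both $\varphi(x+1)$ and $\E_0(\varphi(x))$.
So the $\psi_k$ have $T$-proofs of polynomial size.

By \eqref{eq:sandwich} and \eqref{eq:sound}, an axiom with index $r$ follows in $\ACAo$ from $r+2$ implications $\tau \to R\tau$, where each $\tau$ is a $\Pi^1_{n+2}$-sentence.
The sentence $B$ and each axiom in case (3) follow from one such implication.
Hence, if $\psi_k$ had a proof of size at most $2_k$, it would follow from at most $2_k$ of them.
By Lemma~\ref{lem:finite}, the true finitely axiomatized theory $\ACAo + R^{2_k}\top$ would prove that it has a coded model.
It would then prove its own consistency, by the soundness theorem \cite[Theorem II.8.10]{Simpson}.
This contradicts G\"odel's second incompleteness theorem.
\end{proof}

Since $\Sigma^1_1$ is contained in every class $\Gamma$ of Theorem~\ref{thm:list}, the same sentences $\psi_k$ witness the speed-up in all six cases.

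\begin{thebibliography}{99}

\bibitem{ASY}
J.~P. Aguilera, Y.~Suzuki and K.~Yokoyama.
On some subtheories of strong dependent choice.
arXiv:2411.17415, 2024.

\bibitem{Avigad}
J.~Avigad.
Saturated models of universal theories.
\emph{Ann. Pure Appl. Logic}, 118:219--234, 2002.

\bibitem{Bek95}
L.~D. Beklemishev.
Iterated local reflection versus iterated consistency.
\emph{Ann. Pure Appl. Logic}, 75:25--48, 1995.

\bibitem{Bek03}
L.~D. Beklemishev.
Proof-theoretic analysis by iterated reflection.
\emph{Arch. Math. Logic}, 42:515--552, 2003.

\bibitem{BP}
L.~D. Beklemishev and F.~N. Pakhomov.
Reflection algebras and conservation results for theories of iterated truth.
\emph{Ann. Pure Appl. Logic}, 173, 2022. arXiv:1908.10302.

\bibitem{BRV}
P.~Blackburn, M.~de~Rijke and Y.~Venema.
\emph{Modal Logic}.
Cambridge University Press, 2001.

\bibitem{Cantini}
A.~Cantini.
On the relation between choice and comprehension principles in second order arithmetic.
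\emph{J. Symbolic Logic}, 51:360--373, 1986.

\bibitem{CK}
C.~C. Chang and H.~J. Keisler.
\emph{Model Theory}.
North-Holland, third edition, 1990.

\bibitem{Girard}
J.-Y. Girard.
\emph{Proof Theory and Logical Complexity}.
Bibliopolis, 1987.

\bibitem{Ichikawa}
K.~Ichikawa.
Inverting $\beta_n$-model reflection.
arXiv:2612.27656, 2026.

\bibitem{PL}
F.~Pakhomov and V.~Lazar.
A reflection calculus for bar induction and the linearity of consistency strength ordering.
arXiv:2610.20115, 2026.

\bibitem{PW}
F.~Pakhomov and J.~Walsh.
Reducing $\omega$-model reflection to iterated syntactic reflection.
\emph{J. Math. Log.}, 23, 2023. arXiv:2103.12147.

\bibitem{Pudlak}
P.~Pudl\'ak.
The lengths of proofs.
In \emph{Handbook of Proof Theory}, pages 547--637. North-Holland, 1998.

\bibitem{RuedeThesis}
C.~R\"uede.
\emph{Metapredicative Subsystems of Analysis}.
PhD thesis, Universit\"at Bern, 2000.

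\bibitem{Simpson}
S.~G. Simpson.
\emph{Subsystems of Second Order Arithmetic}.
Cambridge University Press, second edition, 2009.

\bibitem{Suzuki}
Y.~Suzuki.
Dependent choice and iterated $\beta_n$-model reflection.
arXiv:2610.36982, 2026.

\end{thebibliography}

\end{document}
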